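# Sharp Short-Time Approximation of the Fundamental Solution to 1D Degenerate Diffusion Equations with Rough Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(x,y,t)$ be the fundamental solution to $\partial_t=A(x)\partial_x^2+b(x)\partial_x$ with the Dirichlet condition at a degenerate boundary $0$. For $A=x^\alpha a(x)$ with $a\in C^2$ and $b\in C^1$, Chen and Weih-Wadman showed that an explicit Bessel kernel $p^{approx.}$ satisfies $p/p^{approx.}\to1$ as $t\searrow0$, uniformly up to the boundary. We allow measurable coefficients with no growth condition and determine exactly when this holds: one explicit function of the coefficients must be continuous and have zero quadratic variation. If it has a nonzero continuous quadratic variation, the ratio has another limit, which we compute. We also characterize each convergence rate $t^\sigma$ with $0<\sigma<\frac12$, and construct approximations of every order. For $a\in C^\gamma$ the threshold is $\gamma=\frac12$ and the optimal rate is $t^{(\gamma/2)\wedge(2\gamma-1)}$. Under the earlier hypotheses we find the optimal exponent in every case.

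## 1. Introduction

Let $0<\ell\le\infty$ and $L:=A(x)\partial_x^2+b(x)\partial_x$. The subject of this article is the fundamental solution $p(x,y,t)$ of
$$\partial_t\varphi=L\varphi\ \text{ on }(0,\ell)\times(0,\infty),\qquad \varphi(0+,t)=0. \tag{1.1}$$
If $\ell$ can be reached, it is absorbing. We make two assumptions.

**(A1):** $A>0$ and $b$ are Borel functions on $(0,\ell)$, $A$ and $1/A$ are locally bounded, $b$ is locally integrable, and $r(x):=\int_0^xA^{-1/2}<\infty$.

Put $\ell_*:=r(\ell-)$, fix $x_0\in(0,\ell)$, and set $m(r(x)):=A(x)^{-1/2}\exp\int_{x_0}^x b/A$. In the variable $r$, we have $L=m^{-1}\partial_r(m\,\partial_r)$.

**(A2):** For some $\mu>0$, the function $h(r):=\frac12\log\big(r^{2\mu-1}m(r)\big)$ is bounded on $(0,R]$ for every $R<\ell_*$.

When $h$ is constant, $L$ is a Bessel operator. In general, writing $r=r(x)$ and $s=r(y)$, the approximation of [7, 8] is
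$$p^{approx.}(x,y,t):=e^{h(s)-h(r)}\,\frac{r^{\mu}s^{1-\mu}}{2t\sqrt{A(y)}}\,e^{-\frac{r^2+s^2}{4t}}I_\mu\Big(\frac{rs}{2t}\Big). \tag{1.2}$$
In the notation of [8], $\phi=r^2/4$, $\nu=1-\mu$, and $\Theta\circ\phi$ is a constant multiple of $e^{-h}$. We study
$$\Lambda(r,s,t):=\frac{p(x,y,t)}{p^{approx.}(x,y,t)},\qquad \mathcal E_R(t):=\sup_{0<r,s\le R}|\Lambda(r,s,t)-1| .$$

### 1.1. Background and motivation

Chen and Stroock [6] proved a relative error bound $O(t)$ near the boundary for the Wright–Fisher operator. Epstein and Mazzeo [11] obtained boundary asymptotics for that operator with a smooth drift. Chen and Weih-Wadman treated other orders of degeneracy, first under global bounds [7] and then under local ones [8].

The closest result to ours is Theorem 4.5 of [8]. There $\ell=\infty$ and $A=x^\alpha a(x)$ with $0<\alpha<2$. The coefficients obey growth conditions at infinity and a slightly stronger form of the following hypothesis.

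**(R):** $a\in C^2$ is positive, $b\in C^1$, and $a,a',a'',b,b'$ are bounded near $0$. Moreover $a(0)=1$, $b(0)<1$ if $\alpha=1$, and $b(0)=0$ if $\alpha>1$.

The conclusion is that $\mathcal E_R(t)=O(t^{\mathfrak b})$, and that $N$ terms of a Duhamel series give the error $O(t^{N\mathfrak b})$. The exponents compare with ours as follows.

| Case | $\mathfrak b$ in [8] | Optimal exponent (Corollary 5.3) |
|---|---|---|
| $\alpha<1$, $b(0)\ne0$ | $\frac{1-\alpha}{2-\alpha}$ | $\frac{1-\alpha}{2-\alpha}$ |
| $\alpha<1$, $b(0)=0$ | $\frac1{2-\alpha}$ | $1$ |
| $\alpha\ge1$ | $1$ | $1$ |

The method of [8] uses pointwise bounds on a potential containing $a''$ and $b'$, so it does not apply to rough coefficients. For such coefficients, the results we know of describe $p$ on a coarser scale. Logarithmic asymptotics are proved by Norris [15] and, for one-dimensional random environments, by Wang, Yang and Zhang [19]. Upper and lower bounds are proved for Brox's diffusion in [9] and for distributional drifts in [14]. These results do not identify the limit of a ratio such as $\Lambda$.

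### 1.2. Our main results

Everything is governed by the function
$$g(r):=h(r)+\log\big(r^{-2\mu}S(r)\big),\qquad S(r):=\int_0^r\frac{d\xi}{m(\xi)} . \tag{1.3}$$

1. *Error bound and expansion* (Theorem 4.2). We bound $|\Lambda-1|$ by two moduli of continuity of $g$, with constants depending only on $\mu$. We also construct approximations of every order.
2. *Exact criteria* (Theorem 4.4). $\mathcal E_R(t)\to0$ for all $R$ if and only if $g$ is continuous on $[0,\ell_*)$ and has zero quadratic variation. The same holds with $h$ in place of $g$. Each rate $t^\sigma$ with $0<\sigma<\frac12$ is also characterized.
3. *The missing factor* (Theorem 4.5). If $g$ is continuous with continuous quadratic variation $[g]$, then $\Lambda\to\exp\big(-\frac12|[g](s)-[g](r)|\big)$, uniformly for $r,s\le R$.
4. *Optimal exponents* (§5). These are found for Hölder coefficients and under (R).

For $\frac12\le\sigma\le1$ we give only sufficient conditions.

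The proof has three steps. In §2 we write $p$ as a contour integral of a single solution of the eigenvalue equation. In §3 we estimate that solution through a Riccati equation. In §4 we transfer the estimates to $p$, and for the converse statements we transfer them back.

Several ingredients come from earlier work.

- Riccati equations are a standard tool for high-energy asymptotics [1, 2]. See [10] for singular endpoints.
- Formula (2.3) is the Laplace transform of the decomposition of a diffusion bridge at its maximum [17].
- Our notion of quadratic variation is that of Russo and Vallois [18].
- Quadratic functionals of the coefficients occur in a related role in the Szegő theory of Bessonov and Denisov [3], and in the Lyapunov exponent for white-noise drift [5].

### 1.3. The underlying diffusion process

The existence of $p$ under (A1) and (A2) is classical. Consider the diffusion on $(0,\ell_*)$ with scale $S$ and speed measure $m(r)dr$, killed on leaving the interval. We use the following facts ([12, §§4.6, 4.11], [13], [4, Ch. II]).

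**(F1)** It has a continuous, positive, symmetric transition density $\bar p(r,s,t)$ with respect to $m(s)ds$. The fundamental solution is $p(x,y,t)=\bar p(r,s,t)m(s)/\sqrt{A(y)}$.

**(F2)** $\bar p(r,s,t)=\int_{[0,\infty)}e^{-\tau t}\sigma_{r,s}(d\tau)$, where $\sigma_{r,r}\ge0$ and $\int(1+\tau)^{-1}|\sigma_{r,s}|(d\tau)<\infty$.

**(F3)** For $\lambda>0$ and $r\le s$, we have $\int_0^\infty e^{-\lambda t}\bar p\,dt=\bar u(r)\bar v(s)$. Here $\bar u,\bar v$ are positive solutions of $(m\varphi')'=\lambda m\varphi$, $\bar u$ is increasing with $\bar u(0+)=0$, $\bar v$ is decreasing, and $m(\bar u'\bar v-\bar u\bar v')=1$.

Under the hypotheses of [8], this $p$ is the one constructed in Theorem 4.3 there, since both are the density of the killed diffusion.

### Notations

Constants $C,c$, and those implicit in $\asymp$, depend only on $\mu$. Constants $C'$ may also depend on the coefficients and on $R,J$. We write $n:=\mu+\frac12$, $d:=s-r$ and $\Delta_\eta g(\xi):=g(\xi+\eta)-g(\xi)$. An integral over an empty interval is $0$. Set
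$$\omega_J(\eta):=\sup_{\substack{r,s\in(0,J]\\|r-s|\le\eta}}|g(s)-g(r)|,\qquad Q(\eta;r,s):=\sup_{0<\tau\le\eta}\frac1\tau\int_r^{s-\tau}|\Delta_\tau g|^2 .$$
Note that $\omega_J(\tau)\le(1+\tau/\eta)\,\omega_J(\eta)$. The *quadratic variation* of $g$ is
$$[g](s):=\lim_{\eta\searrow0}\frac1\eta\int_0^{s-\eta}|\Delta_\eta g|^2,$$
when the limit exists. Finally, $\Sigma:=\{k\neq0:|\arg k|\le\pi/3\}$ and $\Omega:=\Sigma\cup\{|k|\le1\}$. On $\Sigma$ we have $2\operatorname{Re}k\ge|k|$.

## 2. Model Equation

### 2.1. Transformation and localization

We first perform the Doob transform by $S$. Set
$$w_0:=r^{2n},\qquad w:=mS^2=w_0e^{2g},\qquad H(r,s,t):=\frac{\bar p(r,s,t)}{S(r)S(s)}.$$
By (A2), $g$ is bounded on each $(0,R]$. Substitution in (1.2) gives
$$\Lambda=e^{g(r)+g(s)}\frac{H}{H_0},\qquad H_0(r,s,t):=\frac{(rs)^{-\mu}}{2t}e^{-\frac{r^2+s^2}{4t}}I_\mu\Big(\frac{rs}{2t}\Big), \tag{2.1}$$
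and $H_0$ is the kernel $H$ for $g\equiv0$ on $(0,\infty)$. As $\Lambda$ is symmetric, we take $r\le s$ from now on.

For $k\in\mathbb C$, let $u$ solve
$$u(r)=1+k^2\int_0^r\frac1{w(z)}\int_0^zw(\xi)u(\xi)\,d\xi\,dz . \tag{2.2}$$
Picard iteration gives a unique continuous solution, entire in $k^2$. This remains true for bounded complex $g$. If $g$ is replaced by $\zeta g$, the solution is also entire in $\zeta$.

Let $G_\lambda(r,s)$ be the Laplace transform of $H$ in $t$. By (F2) it extends analytically to $\mathbb C\setminus(-\infty,0]$.

**Proposition 2.1.** *Let $r\le s\le J<\ell_*$. For $k>0$,*
$$G_{k^2}(r,s)=u(r)u(s)\Big[\int_s^J\frac{d\xi}{w u^2}+\frac{G_{k^2}(J,J)}{u(J)^2}\Big],\qquad G_{k^2}(J,J)\le\frac{u(J)}{(wu')(J)} . \tag{2.3}$$
*For $k\in\Sigma$, we have $|G_{k^2}(J,J)|\le2G_{|k|^2}(J,J)$.*

*Proof.* The function $Su$ solves $(m\varphi')'=k^2m\varphi$ and vanishes at $0$. Since $\bar v(0+)>0$, we may take $\bar u=Su$. Then $v:=\bar v/S$ is positive and decreasing, $G_{k^2}(r,s)=u(r)v(s)$, and $w(u'v-uv')=1$. Hence $(v/u)'=-1/(wu^2)$ and $wu'v\le1$, which proves (2.3). The last claim follows from (F2), because $|k^2+\tau|\ge\frac12(|k|^2+\tau)$ for $k\in\Sigma$ and $\tau\geq0$. ∎

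### 2.2. Estimates for the model

For $g\equiv0$, the solution of (2.2) and the Green function are
$$u_0(r)=\Gamma(1+\mu)\Big(\frac2{kr}\Big)^{\mu}I_\mu(kr),\qquad G^0_{k^2}(r,s)=(rs)^{-\mu}I_\mu(kr)K_\mu(ks).$$
Put $\chi:=u_0'/u_0=kI_{\mu+1}(kr)/I_\mu(kr)$, $\chi_*:=k^2/\chi$ and $\eta:=1/|k|$.

The nonzero zeros of $I_\mu$ and $I_{\mu+1}$ are imaginary and have modulus greater than $2$. Also $I_\mu(z)=(2\pi z)^{-1/2}e^z\big(1-\frac{4\mu^2-1}{8z}+O(z^{-2})\big)$ as $z\to\infty$ in $\Sigma$ (see [16]). Therefore, for $kr\in\Omega$,
$$|u_0|\asymp\Big(1+\frac r\eta\Big)^{-n}e^{r\operatorname{Re}k},\qquad|\chi|\asymp\frac{r}{\eta(r+\eta)},\qquad|\chi_*|\asymp\frac{r+\eta}{r\eta}. \tag{2.4}$$
For $k\in\Sigma$ and $r\ge\eta$,
$$\Big|\chi-k+\frac nr\Big|+\Big|\chi_*-k-\frac nr\Big|\le\frac{C\eta}{r^2}. \tag{2.5}$$
In addition,
$$H_0\asymp t^{-1/2}(t+rs)^{-n}e^{-d^2/4t}. \tag{2.6}$$

Now fix $r\le s\le J$ and $0<t\le J^2$, and define
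$$\epsilon:=\frac{2t}{d+2\sqrt t},\qquad\text{so that}\qquad\epsilon\le\sqrt t,\quad t\le\epsilon(\epsilon+d)\le2t. \tag{2.7}$$
Let $\Gamma$ be the contour $k=\epsilon^{-1}+\tau e^{\pm i\pi/3}$, $\tau\ge0$, oriented upward. For $\xi\in[s,J]$ put
$$\mathcal D_\xi:=\{k\in\Sigma:|k|\ge1/\epsilon\}\ \text{ if }\xi\ge\epsilon,\qquad\mathcal D_\xi:=\Sigma\cup\{|k|\le1/\xi\}\ \text{ if }\xi<\epsilon .$$
Then $\Gamma\subset\mathcal D_\xi$, and every $k\in\mathcal D_\xi$ satisfies at least one of
$$\text{(I)}\ \ \xi\le\epsilon\text{ and }|k|\xi\le1,\qquad\qquad\text{(II)}\ \ k\in\Sigma\text{ and }\eta\le\epsilon .$$
Let $\Phi(k,\xi)$ be measurable in $\xi$ and holomorphic as a function of $k^2$ for $k\in\mathcal D_\xi$. Define
$$\mathcal B(k,\xi):=\frac{u_0(r)u_0(s)}{w_0(\xi)u_0(\xi)^2},\qquad\mathcal T\Phi:=\int_s^J\frac1{2\pi i}\int_\Gamma e^{k^2t}\mathcal B\,\Phi\,2k\,dk\,d\xi,$$
$$\mathcal M(\Phi):=\sup_{\xi\in[s,J],\ k\in\mathcal D_\xi}e^{-|k|(\xi-s)/2}|\Phi(k,\xi)| .$$

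**Lemma 2.2.** *We have $|\mathcal T\Phi|\le C\mathcal M(\Phi)H_0$ and*
$$\int_\Gamma\big|e^{k^2t}\mathcal B(k,J)\Phi(k,J)\big|\,|dk|\le C\mathcal M(\Phi)H_0\,e^{-(J-s)/\sqrt t}.$$

*Proof.* Normalize $\mathcal M(\Phi)=1$. Since $\epsilon^{-1}=d/2t+t^{-1/2}$, on $\Gamma$ we have
$$\operatorname{Re}(k^2t-kd)=-\frac{d^2}{4t}+1+\tau\sqrt t-\frac{t\tau^2}2,\qquad \frac1\epsilon\le|k|\le\frac{1+\tau\sqrt t}\epsilon .$$

First let $\xi\ge s\vee\epsilon$. By (2.4),
$$|\mathcal B|\le C[(\eta+r)(\eta+s)]^{-n}e^{-(d+2(\xi-s))\operatorname{Re}k}.$$
By (2.7), $(\epsilon+r)(\epsilon+s)\ge t+rs$. Together with (2.6), this gives
$$|e^{k^2t}\mathcal B\Phi|\le CH_0\sqrt t\,(1+\tau\sqrt t)^{2n}e^{\tau\sqrt t-t\tau^2/2}\,e^{-(\xi-s)\operatorname{Re}k}.$$
Integrating first in $\xi$ and then in $\tau$ bounds this part of $\mathcal T\Phi$ by $CH_0$. Taking $\xi=J$ and using $\operatorname{Re}k\ge t^{-1/2}$ gives the second assertion.

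Next let $s\le\xi<\epsilon$. If this range is nonempty, then $H_0\asymp t^{-n-1/2}$. On $\mathcal D_\xi$, (2.4) gives $|\mathcal B\Phi|\le C\xi^{-2n}(1+|k|\xi)^{2n}$.

In the plane of $\lambda=k^2$, move the contour to the two rays $\arg\lambda=\pm2\pi/3$, $|\lambda|\ge\xi^{-2}$, joined by the vertical segment between their endpoints. The region swept out corresponds to $k\in\mathcal D_\xi$. On the new contour $\operatorname{Re}\lambda\le-\frac14(|\lambda|+\xi^{-2})$. Since $t\ge\xi^2$, the inner integral is at most $C\xi^{-2n-2}e^{-t/4\xi^2}$. The integral of this bound over $\xi>0$ is $Ct^{-n-1/2}$. ∎

## 3. Localized Equation

In this section $g$ is any bounded complex Borel function on $(0,J]$. We assume $k\neq0$ and $kJ\in\Omega$, and write $\eta=1/|k|$ and $\omega=\omega_J(\eta)$. We compare $u$ with $u_0$ through
$$U:=e^gu/u_0 .$$

### 3.1. From $u_0$ to $u$

**Lemma 3.1.** *There is $c_1=c_1(\mu)>0$ with the following property. If $\omega\le c_1$, there is a Borel function $f$ with $|f|\le C\omega$ such that $\psi:=g-f$ is locally absolutely continuous and*
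$$2\psi'=\chi_*(e^{2f}-1)-\chi(e^{-2f}-1),\qquad u(r)=\exp\int_0^r\chi e^{-2f},\qquad wu'=w_0\chi e^{2\psi}u. \tag{3.1}$$
*In particular $u$ has no zeros. The function $Y:=\log U=g+\int_0^r\chi(e^{-2f}-1)$ satisfies, for $r\le s\le J$,*
$$|Y(s)-Y(r)-g(s)+g(r)|\le C\omega\, d/\eta,\qquad|Y(s)-Y(r)|\le C\omega(1+d/\eta). \tag{3.2}$$

*Proof.* Let $P:=w_0u_0u_0'$. Then $P(0+)=0$ and $P'=(\chi_*+\chi)P$. By (2.4),
$$|P(r)|\asymp\eta^{2n-1}\Big(\frac r{r+\eta}\Big)^{2n+1}e^{2r\operatorname{Re}k}.$$
Hence, for $\xi\le r\le J$,
$$\frac{|P(\xi)|\,(|\chi_*|+|\chi|)(\xi)}{|P(r)|}\le\frac C{r\wedge\eta}\,e^{-(r-\xi)/\eta}. \tag{3.3}$$
When $k\notin\Sigma$ we have $r\le\eta$, so all the exponentials involved are comparable to $1$.

Put $\mathcal N(f):=\frac12\chi_*(e^{2f}-1-2f)-\frac12\chi(e^{-2f}-1+2f)$ and consider the equation
$$f(r)=\frac1{P(r)}\int_0^rP'(\xi)\big(g(r)-g(\xi)\big)d\xi-\frac1{P(r)}\int_0^rP\,\mathcal N(f)\,d\xi . \tag{3.4}$$
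Since $|g(r)-g(\xi)|\le(1+(r-\xi)/\eta)\omega$, (3.3) bounds the first term by $C_1\omega$, with $C_1=C_1(\mu)$. For $|f|,|\tilde f|\le1$,
$$|\mathcal N(f)-\mathcal N(\tilde f)|\le C(|\chi_*|+|\chi|)(|f|\vee|\tilde f|)\,|f-\tilde f| .$$
So for small $c_1$, the right side of (3.4) is a contraction of the ball $\sup|f|\le2C_1\omega$. Let $f$ be its fixed point. Then $P\psi=\int_0^r(P'g+P\mathcal N(f))$. Differentiating gives $\psi'=(\chi_*+\chi)f+\mathcal N(f)$, which is the first equation in (3.1).

Let $\tilde u:=\exp\int_0^r\chi e^{-2f}$. Then $w\tilde u'=w_0\chi e^{2\psi}\tilde u$, which vanishes at $0$. Its logarithmic derivative is
$$(\chi_*-\chi)+2\psi'+\chi e^{-2f}=\chi_*e^{2f}.$$
Thus $(w\tilde u')'=k^2w\tilde u$, so $\tilde u$ solves (2.2) and equals $u$. Finally, (3.2) follows from $|\chi|\le C/\eta$. ∎

### 3.2. Approximation of $Y$

The bound (3.2) deteriorates when $d\gg\eta$. The next lemma identifies the term responsible. Let $k\in\Sigma$ and $\eta\le r\le s\le J$. For $\xi\in[r,s]$ define
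$$D_\tau(\xi):=g(\xi)-g((\xi-\tau)\vee r),\qquad E(\xi):=2k\int_0^\infty e^{-2k\tau}D_\tau(\xi)\,d\tau .$$
We use the norm $\|\varphi\|^2:=\eta^{-1}\int_r^s|\varphi|^2$. The function $g-E$ is absolutely continuous, and
$$(g-E)'=2kE,\qquad E(r)=0. \tag{3.5}$$

**Lemma 3.2.** *After decreasing $c_1$ if necessary, $\omega\le c_1$ implies*
$$\Big|Y(s)-Y(r)-2k\int_r^sE^2\Big|\le C\omega(1+\|E\|^2)+C\omega_J(\sqrt{\eta d}), \tag{3.6}$$
$$\|D_\tau\|^2\le(1+\tau/\eta)^3\big(Q(\eta;r,s)+\omega^2\big),\qquad\|E\|^2\le C\big(Q(\eta;r,s)+\omega^2\big). \tag{3.7}$$
*Consequently, for $k\in\Sigma$ and all $0<r\le s\le J$,*
$$|Y(s)-Y(r)|\le C\big(\omega+\omega_J(\sqrt{\eta d})+Q(\eta;r,s)\big). \tag{3.8}$$

*Proof.* By (3.1) and (2.5), on $[r,s]$ we have
$$\psi'=2kf+\Xi,\qquad|\Xi|\le C\big(\omega/\xi+|k||f|^3\big). \tag{3.9}$$
By (3.5), $(f-E)'=-2k(f-E)-\Xi$, with initial value $f(r)$. Solving this equation and applying Young's inequality gives
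$$\|f-E\|\le C\omega+\eta\|\Xi\|\le C\omega+C\omega^2\|f\|.$$
For small $c_1$ it follows that
$$\|f\|\le2\|E\|+C\omega,\qquad\Big|2k\int_r^s(f^2-E^2)\Big|\le C\omega(1+\|E\|^2). \tag{3.10}$$

Next, (3.1) gives the exact identity
$$(Y-f)'=\tfrac12\chi_*(e^{2f}-1)+\tfrac12\chi(e^{-2f}-1).$$
By (2.5), the right side is $2nf/\xi+2kf^2$, up to an error of at most $C\omega(\eta/\xi^2+|k||f|^2)$. By (3.9), replacing $2nf/\xi$ by $n\psi'/(k\xi)$ produces an error of the same size. Integrating,
$$\Big|Y(s)-Y(r)-2k\int_r^sf^2\Big|\le C\omega(1+\|f\|^2)+n\eta\Big|\int_r^s\frac{\psi'}\xi d\xi\Big| . \tag{3.11}$$
By Fubini's theorem, the last integral equals $\int_r^\infty(\psi(\xi\wedge s)-\psi(r))\xi^{-2}d\xi$. Since $\xi\wedge s-r\le\sqrt{\xi d}$,
$$|\psi(\xi\wedge s)-\psi(r)|\le C\omega+\big(1+\sqrt{\xi/\eta}\,\big)\,\omega_J(\sqrt{\eta d}).$$
As $r\ge\eta$, the last term of (3.11) is at most $C\omega+C\omega_J(\sqrt{\eta d})$. With (3.10), this proves (3.6).

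For (3.7), split an increment of length $\tau$ into $\lceil\tau/\eta\rceil$ equal parts. The triangle inequality in $L^2$ gives
$$\int_r^{s-\tau}|\Delta_\tau g|^2\le(1+\tau/\eta)^2\eta\, Q(\eta;r,s).$$
The strip $\xi\le r+\tau$ contributes at most $\tau\omega_J(\tau)^2$ to $\int_r^s|D_\tau|^2$. This gives the bound on $D_\tau$, and Minkowski's inequality gives the bound on $E$.

Finally, (3.8) follows from (3.6) and (3.7) on $[r,s]\cap[\eta,\infty)$, and from (3.2) on the rest of $[r,s]$. ∎

## 4. Global Equation

### 4.1. From $U$ to $p(x,y,t)$

Keep the notation of §2.2, and assume $\omega_J(\sqrt t)\le c_1$. For $k\in\mathcal D_\xi$ we have $\omega_\xi(\eta)\le\omega_J(\sqrt t)$, so §3 applies on $(0,\xi]$. The value $k=0$, where $Y=g$, is covered by continuity. Therefore
$$\Psi(k,\xi):=\frac{U(r)U(s)}{U(\xi)^2}=\exp\big(Y(r)+Y(s)-2Y(\xi)\big)$$
is holomorphic in $k^2$ on $\mathcal D_\xi$.

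**Proposition 4.1.** *We have*
$$\Big|\Lambda-\frac{\mathcal T\Psi}{H_0}\Big|\le C\mathcal M(\Psi)e^{-(J-s)/\sqrt t},\qquad\Big|1-\frac{\mathcal T1}{H_0}\Big|\le Ce^{-(J-s)/\sqrt t}. \tag{4.1}$$
*Suppose further that $\vartheta\in(0,1]$, $\delta_2\le\frac14$, and*
$$|Y(r)+Y(s)-2Y(\xi)-\log\vartheta|\le\delta_1+\delta_2|k|(\xi-s)\qquad(\xi\in[s,J],\ k\in\mathcal D_\xi). \tag{4.2}$$
*Then*
$$|\Lambda-\vartheta|\le Ce^{\delta_1}(\delta_1+\delta_2)+Ce^{-(J-s)/\sqrt t}. \tag{4.3}$$

*Proof.* By (F2) and Cauchy's formula, $H=\frac1{2\pi i}\int_\Gamma e^{k^2t}G_{k^2}(r,s)\,2k\,dk$. Since $u$ has no zeros, the identity in (2.3) extends analytically to $\{k\in\Sigma:|k|\ge1/\epsilon\}$. Using $wu^2=w_0u_0^2U^2$ and (2.1), we get
$$\Lambda H_0=\mathcal T\Psi+\frac1{2\pi i}\int_\Gamma e^{k^2t}\mathcal B(k,J)\Psi(k,J)\,w(J)G_{k^2}(J,J)\,2k\,dk .$$
On $\Gamma$ we have $|k|J\ge1$. Proposition 2.1, together with (3.1) and (2.4) at the real point $|k|$, gives $w(J)|G_{k^2}(J,J)|\le C/|k|$. Lemma 2.2 now yields the first bound in (4.1). The second is the case $g\equiv0$.

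Under (4.2), the inequality $|e^z-1|\le|z|e^{|z|}$ gives
$$\mathcal M(\Psi-\vartheta)\le e^{\delta_1}(\delta_1+4\delta_2). \tag{4.4}$$
Combining (4.1) with Lemma 2.2 for $\Phi=\Psi-\vartheta$ proves (4.3). ∎

To define higher-order approximations, replace $g$ by $\zeta g$ and expand the resulting $\Psi$ as $\sum_{j\geq0}\zeta^j\Psi_j$. Here $\Psi_0=1$. Set $\Lambda_j:=\mathcal T\Psi_j/H_0$.

Expanding (3.4) in $\zeta$ expresses each coefficient of $f$ through the preceding ones by one quadrature. Thus $\Lambda_j$ is a finite sum of explicit iterated integrals, homogeneous of degree $j$ in $g$. No derivative of $g$ occurs.

**Theorem 4.2.** *Assume (A1) and (A2). There are $c_0,C>0$, depending only on $\mu$, such that the following holds. Let $0<r\le s\le J<\ell_*$ and $0<t\le J^2$, and put*
$$Q:=Q\Big(\frac{2t}{s-r+2\sqrt t};\,r,s\Big).$$

*(i) If $\omega_J(\sqrt t)\le c_0$, then*
$$|\Lambda(r,s,t)-1|\le Ce^{CQ}\big(\omega_J(\sqrt t)+Q\big)+Ce^{-(J-s)/\sqrt t}.$$

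*(ii) If $\delta:=\omega_J(\sqrt t)+\sqrt Q\le c_0/2$, then for every $N\ge1$,*
$$\Big|\Lambda-1-\sum_{j=1}^{N-1}\Lambda_j\Big|\le C(\delta/c_0)^N+Ce^{-(J-s)/\sqrt t}.$$

*Proof.* Let $k\in\mathcal D_\xi$. By (3.2),
$$|Y(\xi)-Y(s)|\le C\omega_J(\sqrt t)\big(1+|k|(\xi-s)\big). \tag{4.5}$$
We also have $|Y(s)-Y(r)|\le C(\omega_J(\sqrt t)+Q)$. In case (I) this follows from (3.2). In case (II) it follows from (3.8), because $\eta\le\epsilon$ and $\eta d\le2t$. Hence (4.2) holds with
$$\vartheta=1,\qquad\delta_1=C(\omega_J(\sqrt t)+Q),\qquad\delta_2=C\omega_J(\sqrt t).$$
Choose $c_0\le c_1\wedge1$ so that $\delta_2\le\frac14$. Then (4.3) gives (i).

For (ii), we may assume $\delta>0$. Section 3 allows complex $g$, so the preceding bounds apply to $\zeta g$ whenever $|\zeta|\le c_0/\delta$. By (4.4), the corresponding $\Psi$ satisfies $\mathcal M(\Psi)\le C$, and it is holomorphic in $\zeta$. Cauchy's estimates give $\mathcal M(\Psi_j)\le C(\delta/c_0)^j$. Therefore
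$$\mathcal M\Big(\Psi-\sum_{j<N}\Psi_j\Big)\le2C(\delta/c_0)^N,$$
and (ii) follows from Lemma 2.2 and (4.1). ∎

### 4.2. From $p(x,y,t)$ back to the coefficients

For real $k>0$ the function $U$ is positive, so $Y=\log U$ is defined without any smallness assumption.

**Lemma 4.3.** *Let $R<\ell_*$, $\sigma\in[0,1]$ and $\theta>0$. If $\sigma=0$, assume that $\theta$ is at most a sufficiently small $c$. Suppose $\mathcal E_R(t)\le\theta t^\sigma$ for $t\le t_0$. Then, for all large $k>0$ and all $0<r\le s\le R$,*
$$|Y(s)-Y(r)|\le C\theta\,\big(\eta(\eta+d)\big)^\sigma .$$

*Proof.* Let $F(r,s):=e^{g(r)+g(s)}G_{k^2}(r,s)/G^0_{k^2}(r,s)$. By (2.1), $F$ is the mean of $\Lambda(r,s,\cdot)$ under the probability measure $e^{-k^2t}H_0\,dt/G^0_{k^2}$.

The functions $zI_\mu'/I_\mu-z$ and $zK_\mu'/K_\mu+z$ are bounded on $(0,\infty)$. Hence the mean of $t$ under this measure satisfies
$$-\frac1{2k}\,\partial_k\log G^0_{k^2}(r,s)\le C\eta(\eta+d).$$
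By Jensen's inequality, the times $t\le t_0$ contribute at most $C\theta(\eta(\eta+d))^\sigma$ to $|F-1|$.

For $t>t_0$ use $e^{-k^2t}\le e^{-(k^2-1)t_0}e^{-t}$. By (2.3) and the monotonicity of $u$, we have $G_1(r,s)+G_1^0(r,s)\le C's^{-2\mu}$. On the other hand,
$$G^0_{k^2}(r,s)\ge c\,s^{-2\mu}(ks)^\mu K_\mu(ks)\ge c\,s^{-2\mu}e^{-2kR}.$$
So these times contribute at most $C'e^{2kR-k^2t_0}$. For large $k$ this is less than $\theta\eta^{2\sigma}$.

Finally, (2.3) gives $F(r,s)/F(s,s)=U(r)/U(s)$. Taking logarithms completes the proof. ∎

**Theorem 4.4.** *Assume (A1) and (A2).*

*(i) $\mathcal E_R(t)\to0$ as $t\searrow0$ for every $R<\ell_*$ if and only if $g$ extends continuously to $[0,\ell_*)$ and $[g]\equiv0$.*

*(ii) Let $0<\sigma<\frac12$. Then $\mathcal E_R(t)=O(t^\sigma)$ for every $R<\ell_*$ if and only if, for every $R<\ell_*$, there is $C'$ such that*
$$|g(s)-g(r)|\le C'(s-r)^{2\sigma},\qquad\int_r^{s-\eta}|\Delta_\eta g|^2\le C'\eta^{1+\sigma}(s-r)^\sigma \tag{4.6}$$
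*whenever $0<r<s\le R$ and $0<\eta<s-r$. Condition (4.6) is also sufficient when $\sigma=\frac12$.*

*Proof.* **Sufficiency.** Fix $J\in(R,\ell_*)$ and apply Theorem 4.2(i). In case (i), $\omega_J(\sqrt t)\to0$ and $Q\le Q(\sqrt t;0,J)\to0$. In case (ii), $\omega_J(\sqrt t)\le C't^\sigma$ and $Q\le C'(\epsilon d)^\sigma\le C'(2t)^\sigma$.

**Necessity of continuity.** Suppose $\mathcal E_R(t)\to0$. By Lemma 4.3 with $\sigma=0$, the oscillation of $Y$ on $(0,R]$ tends to $0$ as $k\to\infty$. Now $g=Y-\log(u/u_0)$, and $\log(u/u_0)$ is continuous on $[0,R]$. So $g$ is a uniform limit of functions continuous on $[0,R]$. In particular, §3 applies with $J=R$ for large real $k$.

**Necessity of $[g]\equiv0$.** For real $k$, the function $E$ is real and $2k\int_r^sE^2=2\|E\|^2$. We can therefore absorb the term $C\omega\|E\|^2$ in (3.6). For $\eta\le r\le s-\eta$ and large $k$, this gives
$$\|E\|^2\le|Y(s)-Y(r)|+C\omega_R(\sqrt{\eta d}).$$
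By (3.5), $\Delta_\eta g(\xi)=\Delta_\eta E(\xi)+2k\int_\xi^{\xi+\eta}E$. Hence $\eta^{-1}\int_r^{s-\eta}|\Delta_\eta g|^2\le16\|E\|^2$. If $r<\eta$, the strip $[r,\eta]$ adds at most $\omega_R(\eta)^2$. Thus, for all $0<r<s\le R$ and all small $\eta<d$,
$$\frac1\eta\int_r^{s-\eta}|\Delta_\eta g|^2\le C\sup_{r\le r'\le s}|Y(s)-Y(r')|+C\omega_R(\sqrt{\eta d}). \tag{4.7}$$
The right side tends to $0$ uniformly in $r$ and $s$. This proves (i).

**Necessity of (4.6).** Suppose $\mathcal E_R(t)=O(t^\sigma)$. By Lemma 4.3 and the first bound in (3.2), for $0<\kappa<1$ and small $\eta$,
$$\omega_R(\kappa\eta)\le C'\eta^{2\sigma}+C\kappa\,\omega_R(\eta).$$
Since $2\sigma<1$, we can fix $\kappa$ with $C\kappa\le\frac12\kappa^{2\sigma}$. The function $\Upsilon(\eta):=\eta^{-2\sigma}\omega_R(\eta)$ then satisfies $\Upsilon(\kappa\eta)\le C'+\frac12\Upsilon(\eta)$. Iteration shows that $\Upsilon$ is bounded, which is the first inequality in (4.6).

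Inserting this and Lemma 4.3 into (4.7) gives the second inequality for small $\eta$. For $\eta$ bounded away from $0$, it follows from the boundedness of $g$. ∎

Under (4.6), the quantity $\delta$ in Theorem 4.2(ii) is $O(t^{\sigma/2})$. So whenever $p^{approx.}$ converges at some power rate, finitely many terms $\Lambda_j$ achieve any prescribed power rate.

### 4.3. Nonzero quadratic variation

**Theorem 4.5.** *Assume (A1) and (A2). Suppose that $g$ extends continuously to $[0,\ell_*)$, and that $[g]$ exists and is finite and continuous there. Then, for every $R<\ell_*$,*
$$\lim_{t\searrow0}\ \sup_{0<r,s\le R}\Big|\Lambda(r,s,t)-\exp\Big(-\tfrac12\big|[g](s)-[g](r)\big|\Big)\Big|=0 .$$

*Proof.* Fix $J\in(R,\ell_*)$ and write $q:=[g](s)-[g](r)$. The functions defining $[g]$ are monotone in $s$ and have a continuous limit, so they converge uniformly on $[0,J]$. Also $Q(\eta;0,J)$ is bounded for small $\eta$.

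Let $k\to\infty$ in $\Sigma$, and let $\eta\le r\le s\le J$. For fixed $z,z'\ge0$ we have $\|D_{\eta z}-D_{\eta z'}\|^2\to|z-z'|\,q$, uniformly in $r,s$. Indeed, the end strips have length $O(\eta)$ and contribute $O(\omega_J(\eta)^2)$. Since $D_0=0$, polarization gives
$$\eta^{-1}\int_r^sD_{\eta z}D_{\eta z'}\to(z\wedge z')\,q .$$
Put $\hat k:=k\eta$. The bound (3.7) justifies dominated convergence, so
$$2k\int_r^sE^2=8\hat k^3q\int_0^\infty\!\!\int_0^\infty e^{-2\hat k(z+z')}(z\wedge z')\,dz\,dz'+o(1)=\frac q2+o(1),$$
uniformly in $r$, $s$ and $\arg k$. By (3.6), $Y(s)-Y(r)=q/2+o(1)$. By (3.2) and the continuity of $[g]$, this extends to all $0<r\le s\le J$.

Now let $t\searrow0$ and $k\in\mathcal D_\xi$. In case (II) we have $|k|\ge t^{-1/2}$, so the last estimate applies. In case (I) we have $s\le\sqrt t$, so both $Y(s)-Y(r)$ and $q$ are $o(1)$. Together with (4.5), this gives (4.2) with $\vartheta=e^{-q/2}$ and $\delta_1,\delta_2=o(1)$. The theorem follows from (4.3). ∎

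### 4.4. Bounded potentials

**Proposition 4.6.** *Assume (A1) and (A2). Suppose that $g\in C^2((0,\ell_*))$ and that*
$$W:=g''+g'^2+2ng'/r$$
*is bounded on each $(0,J]$. Then $\mathcal E_R(t)=O(t)$ for every $R<\ell_*$. If $\mathcal E_R(t)=o(t)$ for every $R$, then $W\equiv0$.*

*Proof.* Direct computation gives $(w_0u_0^2U')'=Ww_0u_0^2U$. Since $U$ is bounded near $0$ and $1/w_0$ is not integrable there, $w_0u_0^2U'$ vanishes at $0$. Hence
$$U'(z)=\int_0^zW(\xi)\,\frac{(w_0u_0^2)(\xi)}{(w_0u_0^2)(z)}\,U(\xi)\,d\xi . \tag{4.8}$$
Taking $k=0$ shows that $g$ is Lipschitz on $(0,J]$.

Let $t$ be small and $k\in\mathcal D_\xi$. By (2.4) and (3.2), for $z'\le z\le\xi$,
$$\Big|\frac{(w_0u_0^2U)(z')}{(w_0u_0^2U)(z)}\Big|\le Ce^{-|k|(z-z')/2}.$$
Therefore $|Y'|\le C'(\xi\wedge\eta)\le C'\epsilon$ on $(0,\xi]$. We have $\epsilon d\le2t$. In both cases (I) and (II), we also have $(\xi\wedge\eta)(\xi-s)\le t(1+|k|(\xi-s))$. So (4.2) holds with $\vartheta=1$ and $\delta_1,\delta_2\le C't$, and (4.3) gives the first claim.

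For real $k\to\infty$, substitute $\xi=z-\tau/k$ in (4.8). Dominated convergence gives $kY'(z)\to W(z)/2$, boundedly in $z$. Hence $k(Y(s)-Y(r))\to\frac12\int_r^sW$. If $\mathcal E_R(t)=o(t)$, then Lemma 4.3, with $\sigma=1$ and arbitrary $\theta$, shows that this limit is $0$ for all $r<s\le R$. ∎

## 5. Power Degeneracy and Generalized Wright–Fisher Diffusion

Let $A=x^\alpha a(x)$, where $0<\alpha<2$ and $a$ is continuous and positive on $[0,\ell)$ with $a(0)=1$.

- If $\alpha\ne1$, put $b_0:=0$ and $\mu:=1/(2-\alpha)$.
- If $\alpha=1$, let $b_0<1$ be a constant and put $\mu:=1-b_0$.

Write $\tilde a(r(x)):=a(x)$. Since $x^{1-\alpha/2}=(1-\frac\alpha2)\int_0^r\sqrt{\tilde a}$, we have
$$h(r)=\text{const}+\frac12\int_0^x\frac{b-b_0a}{A}-\frac14\log\tilde a(r)+\Big(\frac12-\mu\Big)\log\int_0^1\sqrt{\tilde a(\tau r)}\,d\tau , \tag{5.1}$$
provided that the first integral converges.

**Corollary 5.1.** *Let $\frac12<\gamma\le1$. Suppose that, on each $[0,x_1]\subset[0,\ell)$, we have $a\in C^\gamma$ and $b$ is measurable with $|b-b_0|\le C'x^{\alpha/2}$. Then, for every $R<\ell_*$,*
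$$\mathcal E_R(t)=O\big(t^{(\gamma/2)\wedge(2\gamma-1)}\big).$$
*For every $\alpha$ and every $\gamma\in(\frac12,1)$, the exponent cannot be increased, even when $b\equiv0$. For every $\gamma\le\frac12$ there is $a\in C^\gamma$ such that, with $b\equiv0$, $\mathcal E_R(t)\not\to0$ for some $R$.*

*Proof.* The map $r\mapsto x$ is Lipschitz on $[0,R]$, so $\tilde a\in C^\gamma$. The first integral in (5.1) has the bounded $r$-derivative $(b-b_0a)/\sqrt A$. Hence $h\in C^\gamma([0,R])$, and $g\in C^\gamma([0,R])$ by Lemma 6.1. Thus (4.6) holds as soon as $2\sigma\le\gamma$ and $1+\sigma\le2\gamma$.

For the converse statements, let $0<\gamma<1$. Define $Z(r):=\sum_{j\ge0}2^{-j\gamma}\sin(2^jr)$ on $[2\pi,4\pi]$, and $Z:=0$ elsewhere. Then $Z\in C^\gamma$. Take $\tilde a:=e^{-4Z}$ and $b\equiv0$, and recover $x(r)$ from the formula preceding (5.1). The resulting $a$ belongs to $C^\gamma$ and equals $1$ outside a compact subset of $(0,\infty)$. By (5.1) and (1.3), $g-Z$ is Lipschitz on each $[0,R]$.

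For $\eta=\pi2^{-j}$, Parseval's identity gives
$$\int_{2\pi}^{4\pi-\eta}|\Delta_\eta Z|^2\ge4\pi\,2^{-2j\gamma}-O(\eta^{1+2\gamma}).$$
So $\int_{2\pi}^{4\pi-\eta}|\Delta_\eta g|^2\ge\eta^{2\gamma}/C'$ for large $j$. If $\gamma\le\frac12$, this rules out $[g]\equiv0$. If $\gamma>\frac12$, it shows that (4.6) forces $2\sigma\le\gamma$ and $1+\sigma\le2\gamma$. Theorem 4.4 completes the proof. ∎

**Example 5.2.** Take $b\equiv0$ and $\tilde a=e^{B}$, where $B$ is a standard Brownian path. Almost surely $[B](s)=s$. To see this, note that the approximating integrals have variance $O(\eta)$, apply the Borel–Cantelli lemma along $\eta=j^{-2}$, and fill the gaps using the Hölder continuity of $B$.

By (5.1) and Lemma 6.1, $[g](s)=s/16$. Theorem 4.5 then gives, almost surely and uniformly for $r,s\le R$,
$$\frac{p(x,y,t)}{p^{approx.}(x,y,t)}\longrightarrow e^{-|r(x)-r(y)|/32}.$$

**Corollary 5.3.** *Assume (R), with no growth condition.*

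*(i) If $\alpha\ge1$ or $b(0)=0$, then $\mathcal E_R(t)=O(t)$ for every $R<\ell_*$. Unless $W\equiv0$, this cannot be improved to $o(t)$ for all $R$.*

*(ii) If $\alpha<1$ and $b(0)\ne0$, then $\mathcal E_R(t)=O(t^\nu)$ for every $R<\ell_*$, where $\nu=\frac{1-\alpha}{2-\alpha}$. No larger exponent is valid for all $R$.*

*Proof.* When $\alpha=1$, take $b_0=b(0)$. Then (A2) follows from (5.1). Part (i) follows from Proposition 4.6 and Lemma 6.2.

For (ii), we have $x^{1-\alpha}\sim\text{const}\cdot r^{2\nu}$ near $0$. By (5.1),
$$|h'|\le C'r^{2\nu-1},\qquad h(r)-h(0)\sim c_*r^{2\nu}\quad\text{with }c_*\ne0.$$
By Lemma 6.1, $|g'|\le C'r^{2\nu-1}$. So $g$ is $2\nu$-Hölder and of bounded variation on $[0,R]$. For $\eta<d$ this gives
$$\int_r^{s-\eta}|\Delta_\eta g|^2\le C'\eta^{2\nu}\cdot\eta\le C'\eta^{1+\nu}d^{\nu}.$$
Thus (4.6) holds with $\sigma=\nu<\frac12$.

On the other hand, (6.1) gives $g(r)-g(0)\sim c_*\frac{\nu-\mu}{\nu+\mu}r^{2\nu}$, and $\nu\ne\mu$. So (4.6) fails for every $\sigma>\nu$, and Theorem 4.4(ii) applies. ∎

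In particular, consider the generalized Wright–Fisher operator $x^\alpha(1-x)^\beta\partial_x^2$ on $(0,1)$, with $\alpha,\beta\in(0,2)$. For every $x_1<1$,
$$\sup_{0<x,y\le x_1}\Big|\frac{p(x,y,t)}{p^{approx.}(x,y,t)}-1\Big|=O(t).$$
The analogous statement at the boundary $1$ follows by reflection. By comparison, Corollary 5.3 of [8] requires $r(x)\vee r(y)<\ell_*/3$, and its rate is $t^{1/(2-\alpha)}$ when $\alpha<1$.

## 6. Appendix

**Lemma 6.1.** *Assume (A1) and (A2), and let $R<\ell_*$.*

*(i) If $h\in C^\gamma([0,R])$, or if $|h'|\le C'r^{\gamma-1}$ on $(0,R]$, where $0<\gamma\le1$, then $g$ has the same property.*

*(ii) A function $j\in C([0,R])$ that is locally Lipschitz on $(0,R]$ with $|j'|\le C'/r$ has $[j]\equiv0$.*

*(iii) $g$ extends continuously to $[0,R]$ if and only if $h$ does. In that case $[g]$ exists if and only if $[h]$ does, and they are equal.*

*Proof.* Part (i) follows from
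$$g(r)-h(r)=\log\int_0^1\tau^{2\mu-1}e^{-2h(\tau r)}d\tau . \tag{6.1}$$

For (ii), split the integral at $M\eta$, where $M\geq1$. This gives
$$\frac1\eta\int_0^{R-\eta}|\Delta_\eta j|^2\le M\sup|\Delta_\eta j|^2+\frac{C'}M .$$
Let $\eta\to0$, and then $M\to\infty$.

For (iii), the function $g-h=\log(r^{-2\mu}S)$ is locally Lipschitz with derivative $O(1/r)$. If $h$ has a limit at $0$, so does $g$, by (6.1). If $g$ has a limit at $0$, then
$$\frac1{S(r)}=\frac1{S(R)}+\int_r^R\xi^{-1-2\mu}e^{-2g}d\xi$$
shows that $r^{-2\mu}S$ has a positive limit, so $h$ has a limit too. The last claim follows from (ii) and the triangle inequality in $L^2$. ∎

**Lemma 6.2.** *Assume (R), and that $\alpha\ge1$ or $b(0)=0$. Then $W$ is bounded on each $(0,J]$.*

*Proof.* We have $\sqrt w=r^ne^g=S\sqrt m$ and $S'=1/m$. Hence
$$W=\frac{(\sqrt m)''}{\sqrt m}-\frac{\mu^2-1/4}{r^2}.$$
Also $m'/m=(b-A_x/2)/\sqrt A$, where the subscript denotes differentiation in $x$. Therefore
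$$W=\frac{b_x}2+\frac{b^2-2bA_x}{4A}+\Big(\frac{3A_x^2}{16A}-\frac{A_{xx}}4\Big)-\frac{\mu^2-1/4}{r^2}.$$
Only the behavior as $x\searrow0$ needs attention. With $a_1:=a'(0+)$, Taylor's formula gives
$$\frac{3A_x^2}{16A}-\frac{A_{xx}}4=\frac\alpha{16}x^{\alpha-2}\big[4-\alpha+(2-\alpha)a_1x+O(x^2)\big],$$
$$r^{-2}=\frac{(2-\alpha)^2}{4(4-\alpha)}x^{\alpha-2}\big[4-\alpha+(2-\alpha)a_1x+O(x^2)\big].$$

If $b(0)=0$, then $\mu^2-\frac14=\frac{\alpha(4-\alpha)}{4(2-\alpha)^2}$. The terms of order $x^{\alpha-2}$ and $x^{\alpha-1}$ both cancel. The terms containing $b$ are bounded, because $b=O(x)$.

If $\alpha=1$ and $b(0)=b_0$, then $\mu^2$ increases by $b_0^2-2b_0$. Since $r^{-2}=1/(4x)+O(1)$, this cancels the singular part of
$$\frac{b^2-2bA_x}{4A}=\frac{b_0^2-2b_0}{4x}+O(1).$$
So $W$ is bounded in this case too. ∎

The function $-W$ is the potential $V\circ\phi$ of [8]. The cancellation of the $x^{\alpha-1}$ term is what raises the exponent $1/(2-\alpha)$ of [8] to $1$.
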